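\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{Mellin periods, tensor powers and optimal lower bounds for linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at every large height, the periods in a non-degenerate one-parameter family satisfy the best possible lower bound for linear forms, for almost all rational parameters with a given denominator. The parameter may be the exponent in a Mellin integral or the argument of a $G$-function. It need not be small, and there is no restriction on dimension or weight. The proof replaces an integral by a product of $m$ of its translates, and the exponent which it yields tends to Dirichlet's as the dimension of this product increases. We work out the case of polynomials in Hurwitz zeta values, and that of the Ap\'ery--Beukers integral on $\mathcal M_{0,5}$.
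\end{abstract}

\maketitle

\section{Introduction}

Since Ap\'ery \cite{Ap} and Beukers \cite{Be}, a standard way to study a period has been to place it in a family of integrals with variable exponents. Brown \cite{Br} asked whether a method of this kind can become stronger when the dimension of the integrals goes up, and proposed a multi-parameter extension of Zudilin's determinant criterion \cite{Zu}. The qualitative theory has moved quickly since then. Determinants have given the irrationality of $\zeta(5)$ \cite{Fa}, and very general results on the algebraic independence of periods have just been announced in \cite{O2}; see \cite{Xi} for applications to odd zeta values.

A proof in the style of Ap\'ery also says \emph{how small} a linear form in the periods can be, which independence alone does not. Here much less is known. The optimal exponent has been reached for $\pi$ and for logarithms \cite{O1,Ch}, but the bound for the irrationality exponent of $\zeta(2)$ in \cite{NG} is about $5.02$, against an expected value of $2$. This suggests a quantitative form of Brown's question: can an increase in dimension drive the exponent all the way to its optimal value, whatever the weight of the periods? We show that it can, at each height, for almost all members of a family.

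\subsection{Main example}
Consider the integral underlying Ap\'ery's proof for $\zeta(2)$, with a complex exponent:
\begin{equation}\label{Beukers}
I(s)=\int_{[0,1]^2}\left(\frac{x(1-x)y(1-y)}{1-xy}\right)^{s}\frac{dx\,dy}{1-xy}\ .
\end{equation}
Its value at $a/q$ is a period of a cyclic covering of $\mathcal M_{0,5}$. Fix $\varepsilon>0$, let $q$ be large, and let $H$ be any number which is sufficiently large in terms of $q$. We prove that for all but $o(q)$ integers $0\le a<q$, uniformly in $H$,
\[
\left|\,n_0+n_1I(a/q)+n_2I(1+a/q)\,\right|>H^{-2-\varepsilon}
\]
for all integers $n_i$ with $0<\max|n_i|\le H$. The exponent $2$ cannot be lowered for any $a$. We obtain the corresponding optimal bound for polynomials of any given degree in the Hurwitz zeta values $\zeta(2,\theta),\ldots,\zeta(k,\theta)$, for any $k$.

\subsection{Linear forms and the geometry of numbers}
Let $r\ge2$ and $y\in\R^r$. For every $H\geq 1$, Dirichlet's principle provides $n\in\Z^r$ with $0<\max|n_i|\le H$ and $|n\cdot y|\ll H^{-(r-1)}$.

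\begin{defn}
The vector $y$ is \emph{$(H,\varepsilon)$-exceptional} if some $n\in\Z^r$ satisfies
\[
0<\max|n_i|\le H\qquad\hbox{and}\qquad |n\cdot y|\le H^{-(r-1)-\varepsilon}\ .
\]
\end{defn}

Suppose that $y$ varies along a non-degenerate analytic curve $y(\theta)$. By \cite{KM}, for almost every \emph{real} $\theta$ the vector $y(\theta)$ is not exceptional once $H$ is large. This says nothing about rational $\theta$, which is where the periods are. For $G$-functions, the Chudnovskys \cite{CC} proved the same conclusion at $\theta=a/q$ when $q$ exceeds a large power of $|a|$, so that $\theta$ is extremely close to the point of expansion. Baldi, Binyamini and Urbanik \cite{BBU} use $G$-functions to find many algebraic parameters at which there are no unexpected relations of bounded degree. Our results need no small parameter.

\subsection{Contents and results}
A \emph{Mellin system} is a vector $y(s)=(I_1(s),\ldots,I_r(s))$ of functions which satisfies a recurrence $y(s+1)=A(s)y(s)$ over $\Q(s)$, together with the growth and denominator conditions of Definition \ref{def:Mellin}. Real algebraic Mellin integrals $\int_\sigma f^s\omega$ of any dimension generate such systems. We call the system \emph{normal} if it satisfies the non-degeneracy condition of Definition \ref{def:normal}. This holds if the $I_k$ are linearly independent over the field $\mathbb E$ generated by $s$, the exponentials $\lambda^s$, and the meromorphic functions of period $1$.

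\begin{thm}\label{thm:Mellin}
Let $y$ be a normal Mellin system of rank $r\ge2$. There is a constant $C$, depending only on the system, with the following property. Let
\begin{equation}\label{range}
q\ge16\ ,\qquad 0<\varepsilon\le1\ ,\qquad \log H\ge(\log q)^{C/\varepsilon^2}\ .
\end{equation}
Then the number of $\theta\in\frac1q\Z\cap[0,1)$ for which $y(\theta)$ is $(H,\varepsilon)$-exceptional is at most
\begin{equation}\label{count}
C\,q^{\,1-\varepsilon^2/(C\log\log q)}\ .
\end{equation}
\end{thm}

The bound does not depend on $H$, and it is still $o(q)$ when $\varepsilon=(\log q)^{-1/3}$. The same method applies when the parameter moves the variety rather than the exponent. The notion of a $G$-system, which includes all Gauss--Manin systems, is recalled in \S\ref{sect:G}.

\begin{thm}\label{thm:G}
Let $u'=M(z)u$ be a $G$-system over $\Q(z)$ of rank $r\ge 2$, with no pole on a compact interval $J$. Let $y$ be a real solution on $J$ whose coordinates are linearly independent over $\C(z)$. There is a constant $C$ such that, under \eqref{range}, the number of $\theta\in\frac1q\Z\cap J$ for which $y(\theta)$ is $(H,\varepsilon)$-exceptional is at most \eqref{count}.
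\end{thm}

For example, $y$ may consist of the monomials of degree at most $d$ in $\Li_1,\ldots,\Li_k$, and $J$ may be any compact interval in $(-\infty,1)\setminus\{0\}$.

\begin{cor}\label{cor:main}
In the setting of either theorem, fix $0<\varepsilon\le 1$. There is $c>0$ such that for all large $q$, all but $q^{1-c/\log\log q}$ of the parameters $\theta$ have the following two properties.
\begin{enumerate}
\item[(a)] One has $|n\cdot y(\theta)|>H^{-(r-1)-\varepsilon}$ for every $n\in\Z^r$ whose height $H=\max|n_i|$ satisfies
\[(\log q)^{1/c}\le\log H\le\exp\big(q^{c/\log\log q}\big)\ .\]
\item[(b)] There are arbitrarily large $H$ for which $y(\theta)$ is not $(H,\varepsilon)$-exceptional. In particular its uniform exponent of approximation is at most $r-1+\varepsilon$.
\end{enumerate}
\end{cor}

One limitation should be stated at once. \emph{The exceptional set depends on $H$.} We therefore do not bound the irrationality exponent of any individual number.

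\subsection{An intuitive account}\label{intuitive}
If $y(\theta)$ is exceptional, then the line $\R y(\theta)$ passes unusually close to an integer vector $u$. For a suitable $T$ and some $\eta>0$, this vector has size $T^{r-1-\eta}$ along the line, and $T^{-1-\eta}$ in the other $r-1$ directions. The geometric mean of these sizes is $T^{-\eta}$, but this is of no use by itself, since one of them is large.

Now take a tensor product of $m$ such vectors. By the law of large numbers, all but an exponentially small proportion of its $r^m$ coordinates are at most $T^{-\eta m/2}$. If there are many exceptional parameters, then for suitable $\alpha_1,\ldots,\alpha_m$ there are many $x$ such that every $x+\alpha_i$ is exceptional. The few large coordinates then lie in directions which depend analytically on $x$, and one auxiliary form with small integer coefficients can be made to nearly vanish on all of them. Its values on the tensors are therefore zero, and this happens too often.

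The products $\prod_iI_{k_i}(s+\alpha_i)$ are Mellin integrals of $m$ times the original dimension. The smallest $\eta$ which they detect is of order $(\log\log q/m)^{1/2}$. This is the sense in which the method improves with the dimension.

\subsection{Plan and comments}
In \S\ref{sect:systems} we define Mellin systems, and in \S\ref{sect:tensor} we show that their translates are independent. The auxiliary form is built in \S\ref{sect:aux}. The theorems are proved in \S\ref{sect:proof} and \S\ref{sect:G}. Some comments follow in \S\ref{sect:comments}, and the examples are in \S\ref{sect:examples}. An appendix deals with denominators.

Several ingredients are borrowed. The use of the law of large numbers is due to Roth \cite{Ro}, and its formulation for tensor products to Faltings and W\"ustholz \cite{FW}. Auxiliary constructions in many variables were applied to transcendental problems in \cite{CDT} and \cite{O1}. The latter uses many approximations to one number at very different heights, whereas we use approximations to many numbers at one height. Lemma \ref{lem:box} is a version of Waldschmidt's auxiliary function \cite{Wa}, the zero estimates follow Shidlovskii \cite{Sh}, and Lemma \ref{lem:count} is the counting argument of \cite{KST}. Nothing depends on \cite{O2}.

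\section{Mellin systems}\label{sect:systems}

Norms are Euclidean. The letter $\kappa_0$ denotes a constant which depends only on the system, and which may be increased finitely many times.

\subsection{Difference modules}
A difference module is a finite-dimensional $\C(s)$-vector space with an additive bijection $\Phi$ such that $\Phi(fv)=f(s+1)\Phi(v)$; see \cite{PS}. A matrix $A\in\GL_r(\C(s))$ defines the module $V_A$ of row vectors, with $\Phi v=v(s+1)A(s)$. A \emph{solution} of $A$ is a column vector with $u(s+1)=A(s)u(s)$. It may be a meromorphic function, or a sequence on $\theta+\Z_{\ge0}$. We put
\[A_j(s)=A(s+j-1)\cdots A(s+1)A(s)\ .\]
A morphism $V_B\to V_A$ is a map $v\mapsto vF$, where $F$ is a rational matrix with $F(s+1)A(s)=B(s)F(s)$. It takes a solution $u$ of $A$ to the solution $Fu$ of $B$. For $\lambda\in\C^\times$, let $E_\lambda$ be the module of rank one with matrix $(\lambda)$. These are pairwise non-isomorphic.

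A module is \emph{regular at infinity} if it has a lattice $\mathcal L=\Phi\mathcal L$ over the local ring at $\infty$. It is \emph{unramified} at a class $c\in\C/\Z$ if it has such a lattice over the ring of rational functions with no pole in $c$. Both rings are principal, so both properties pass to subquotients, as well as to sums, tensor products and duals. The module $V_A$ is unramified at every class which contains no pole of $A$ or $A^{-1}$.

\begin{lem}\label{lem:unram}
A module $V$ which is regular at infinity and unramified at every class is a direct sum of modules $E_\lambda$.
\end{lem}

\begin{proof}
Any $\C[s]$-lattice is $\Phi$-stable at all but finitely many classes. At each remaining class it differs from a stable lattice at finitely many points. Modifying it at these points gives a stable $\C[s]$-lattice $\mathcal L$. Let $U$ be the space of elements of $\mathcal L$ with a pole of order at most $k$ at infinity, measured by the stable lattice there. It is finite-dimensional over $\C$ and $\Phi$-stable, and it spans $V$ for large $k$. Hence $V$ is a quotient of a module with a constant matrix. A Jordan block $\lambda\exp(\mathsf N)$ is transformed into the scalar $\lambda$ by the polynomial matrix $\exp(s\mathsf N)$. So $V$ is a quotient of a direct sum of modules $E_\lambda$, and is itself such a sum.
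\end{proof}

\subsection{Growth and denominators}

\begin{defn}\label{def:Mellin}
A \emph{Mellin system} is a matrix $A\in\GL_r(\Q(s))$ with a meromorphic solution $y$ such that:
\begin{enumerate}
\item[(M1)] On $\mathrm{Re}(s)\ge0$, the function $y$ is holomorphic and $\|y(s)\|\le\kappa_0e^{\kappa_0|s|}$. It is real for real $s$.
\item[(M2)] The module $V_A$ is regular at infinity.
\item[(M3)] For $q\ge2$, $j\ge1$, and $\theta\in\frac1q\Z\cap[0,1)$ outside a fixed finite set, the matrix $A_j(\theta)$ has a denominator at most $q^{\kappa_0j}$.
\end{enumerate}
\end{defn}

The appendix explains why algebraic Mellin integrals satisfy these conditions. After enlarging the finite set in (M3), the factors of $A_j(\theta)$ are defined and invertible, and
\begin{equation}\label{growth}
\|A_j(\theta)^{\pm1}\|\le q^{\kappa_0j}\ .
\end{equation}
Indeed, by (M2) we have $A(s)=X(s+1)A'(s)X(s)^{-1}$, where $X$ is rational and $A'^{\pm1}$ is bounded for $s\ge s_0$. The boundedly many factors with $s<s_0$ are rational matrices of height $q^{O(1)}$.

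\subsection{Normality}\label{sect:normal}
The simple submodules of $V_A$ fall into finitely many isomorphism classes. Choose a representative $S=V_{B}$ of each. By taking determinants we see that $\Hom(S\otimes E_\lambda,V_A)\ne0$ for only finitely many $\lambda$. Let $F_1,\ldots,F_e$ be the union of bases of these finite-dimensional spaces, so that
\begin{equation}\label{Fk}
F_k(s+1)A(s)=\lambda_kB(s)F_k(s)\ .
\end{equation}

\begin{defn}\label{def:normal}
The system is \emph{normal} if for every $S$ the vectors $F_1y,\ldots,F_ey$ are linearly independent over the field of meromorphic functions. A solution $u$ on $\theta+\Z_{\ge0}$ is \emph{generic} if for every $S$ the vectors $F_1(p)u(p),\ldots,F_e(p)u(p)$ are linearly independent for all large $p\in\theta+\Z$.
\end{defn}

\begin{lem}
If the coordinates of $y$ are linearly independent over $\mathbb E$, then the system is normal.
\end{lem}

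\begin{proof}
We first check that the $F_k$ are independent over $\C(s)$. Otherwise take a shortest relation $\sum r_kF_k=0$, with $r_1=1$ say. By \eqref{Fk} we also have $\sum\lambda_kr_k(s+1)F_k=0$, so $\lambda_kr_k(s+1)=\lambda_1r_k(s)$. Hence every non-zero $r_k$ is constant and has $\lambda_k=\lambda_1$, contrary to the choice of the $F_k$. Being rational matrices, they remain independent over the meromorphic functions.

The vectors $\lambda_k^{-s}F_ky$ are solutions of $B$. If they are dependent, then a shortest relation with one coefficient equal to $1$ has coefficients $c_k$ of period $1$. The non-zero matrix $\sum c_k\lambda_k^{-s}F_k$ has entries in $\mathbb E$ and annihilates $y$, a contradiction.
\end{proof}

\section{Tensor products of translates}\label{sect:tensor}

\begin{lem}\label{lem:contract}
For $1\le i\le m$, let $\Gamma_i$ be a group acting linearly on a finite-dimensional space $U_i$. Let $u_i\in U_i^*$ be non-zero on every non-zero $\Gamma_i$-stable subspace. Then $u_1\otimes\cdots\otimes u_m$ is non-zero on every non-zero subspace $W\subset U_1\otimes\cdots\otimes U_m$ which is stable under $\prod\Gamma_i$.
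\end{lem}

\begin{proof}
Contracting $W$ with a suitable linear form on $U_2\otimes\cdots\otimes U_m$ gives a non-zero $\Gamma_1$-stable subspace of $U_1$. Hence the contraction of $W$ with $u_1$ is non-zero. It is stable under $\prod_{i\ge2}\Gamma_i$, and we conclude by induction.
\end{proof}

Let $\Lambda$ be the finite set consisting of $0$ and the poles of $A^{\pm1}$. Call $(\alpha_1,\ldots,\alpha_m)$ \emph{separated} if the sets $\Lambda-\alpha_i$ are pairwise disjoint modulo $\Z$. Let $V_i$ be the module with matrix $A(s+\alpha_i)$. An element of $V_1\otimes\cdots\otimes V_m$ is a multilinear form on $(\C^r)^m$ with coefficients in $\C(s)$.

\begin{prop}\label{prop:tensor}
Let $(\alpha_i)$ be separated and $x\in\R$. Suppose that $A^{\pm1}$ has no pole on the sets $x+\alpha_i+\Z_{\ge0}$, and let $u_i$ be a generic solution on the $i$th of them. Let $W\ne0$ be a submodule of $V_1\otimes\cdots\otimes V_m$. Then for every $p\in x+\Z_{\ge0}$ there is $w\in W$, regular at $p$, with
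\[w(p)\big(u_1(p+\alpha_1),\ldots,u_m(p+\alpha_m)\big)\ne0\ .\]
\end{prop}

\begin{proof}
By applying powers of $\Phi$ to $w$, we may suppose that $p$ is large. For any difference module $V$, the map $\Phi$ identifies the fibres of $V$ at all large $p\in x+\Z$. This defines a fibre functor $\omega$. By \cite[Theorem 2.11]{DM}, the tensor category generated by $V_1,\ldots,V_m$ is the category of representations of an algebraic group $G$ over $\C$. Each $u_i$ is a linear form on $\omega V_i$, and we must show that their product is non-zero on the $G$-stable subspace $\omega W$.

Let $\Gamma_i$ be the normal subgroup of $G$ which acts trivially on $\omega V_j$ for all $j\ne i$. By Lemma \ref{lem:contract}, it is enough to show that $u_i$ is non-zero on every simple $\Gamma_i$-submodule $U$ of $\omega V_i$. The sum of the $gU$, for $g\in G$, is semisimple under $\Gamma_i$. It contains a simple $G$-module $\omega S$. The latter has a $\Gamma_i$-summand isomorphic to some $gU$, and hence, being $G$-stable, one isomorphic to $U$. So there is a $\Gamma_i$-equivariant map $\varphi:\omega S\to\omega V_i$ with image $U$.

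The space $\Hom_{\Gamma_i}(\omega S,\omega V_i)$ is a representation of $G$, and corresponds to a submodule $D$ of $S^*\otimes V_i$. Thus $D$ is regular at infinity, and unramified outside $\Lambda-\alpha_i$. Since $\Gamma_i$ acts trivially on it, $D$ also lies in the category generated by the $V_j$ with $j\ne i$. By separation it is unramified everywhere, so it is a sum of modules $E_\lambda$ by Lemma \ref{lem:unram}. Therefore $\varphi$ is a non-trivial linear combination of the maps $F_k(p+\alpha_i)$ attached to $S$ in \S\ref{sect:normal}. As $u_i$ is generic, $u_i\circ\varphi\ne0$.
\end{proof}

\section{Small multilinear forms from the geometry of numbers}\label{sect:aux}

This section is common to both theorems. Put
\[
T=H^{1+\varepsilon/r}\qquad\hbox{and}\qquad\eta=\frac{\varepsilon}{4r^2}\ .
\]

\subsection{From a linear form to an integer vector}

\begin{lem}\label{lem:transfer}
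There is a constant $C_r$ with the following property. If $y\in\R^r$ is $(H,\varepsilon)$-exceptional and $\|y\|\ge C_rH^{-\varepsilon/2r}$, then there is a non-zero $u\in\Z^r$ such that
\begin{equation}\label{approx}
u=ty+v\ ,\qquad |t|\le T^{r-1-\eta}\ ,\qquad\|v\|\le T^{-1-\eta}\ .
\end{equation}
\end{lem}

\begin{proof}
Let $n$ be the small linear form and $\nu=\|n\|\le\sqrt rH$. The lattice $n^\perp\cap\Z^r$ has covolume at most $\nu$. Let $y'$ be the orthogonal projection of $y$ to $n^\perp$. Then $\|y-y'\|\le H^{-(r-1)-\varepsilon}/\nu\le\|y\|/2$. Consider the convex body of all $ty'+v'\in n^\perp$ with
\[
v'\perp y'\ ,\qquad |t|\le\frac{\nu}{2rH}\,T^{r-1-\eta}\ ,\qquad\|v'\|\le\tfrac12T^{-1-\eta}\ .
\]
Its volume is $\gg_r\nu\|y\|T^{1-(r-1)\eta}/H\ge\nu\|y\|H^{\varepsilon/2r}$. By Minkowski's theorem it contains a non-zero lattice point $u$ when $C_r$ is large. Since $T^r=H^{r+\varepsilon}$ we have $|t|\,\|y-y'\|\le\frac12T^{-1-\eta}$, and \eqref{approx} follows.
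\end{proof}

\subsection{The box principle}
If $\mathbb D$ is a closed disc, let $\mathbb D'$ be the concentric disc with one third of its radius.

\begin{lem}\label{lem:box}
Let $W\ge2$ and $0<\delta\le1$, and let $\mathbb D$ be centred on $\R$. For $a\le L$ and $b\le U$, let $\phi_{ab}$ be holomorphic on $\mathbb D$, real on $\mathbb D\cap\R$, and bounded by $e^W$. Suppose that $U\le e^W$ and $\delta U\ge36LW$. Then there is a non-zero $c\in\Z^U$ with $|c_b|\le e^{\delta W}$ such that $|\sum_bc_b\phi_{ab}|\le e^{-W}$ on $\mathbb D'$ for all $a$.
\end{lem}

\begin{proof}
We may take $\mathbb D$ to be the unit disc. There are more than $e^{\delta WU}$ vectors with $0\le c_b\le e^{\delta W}$. For each of them, the Taylor coefficients of $\sum_bc_b\phi_{ab}$ are real and at most $e^{3W}$ in absolute value. Record the first $\lceil5W\rceil$ coefficients, for every $a$, to within $e^{-2W}$. There are at most $e^{36LW^2}$ possible records, so two vectors have the same one. For their difference, the functions are bounded on $\mathbb D'$ by $\frac32(e^{-2W}+e^{3W}3^{-5W})\le e^{-W}$.
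\end{proof}

\subsection{Choice of parameters}\label{sect:param}
Let $\kappa\ge r$ be a constant. It will be taken large in terms of $\kappa_0$. We then take $C_1$ large in terms of $\kappa$, and finally $C$ large in terms of $C_1$. Put
\[
m=\lceil C_1\eta^{-2}\log\log q\rceil\ ,\qquad R=r^m\ ,\qquad N=\left\lfloor\frac{\eta\log T}{20\kappa\log q}\right\rfloor\ .
\]
It suffices to bound the number of exceptional parameters by $O(q^{1-1/m})$, with a constant depending only on the system. This is trivial if $m>\log q$, so we suppose that $\eta^{-2}\le m\le\log q$. Then the choice of $C_1$, and \eqref{range}, give respectively
\begin{equation}\label{params}
e^{\eta^2m/2r^2}\ge5760\,\kappa r^2m\eta^{-2}\log q\qquad\hbox{and}\qquad N\ge(\kappa m+1)R\ .
\end{equation}
Also $H^{\varepsilon}$ exceeds any given fixed power of $q$ once $C$ is large.

\subsection{The auxiliary form}

\begin{prop}\label{prop:aux}
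Let $\mathbb D$ be centred on $\R$. Let $\beta_0,\ldots,\beta_{N-1}:\mathbb D\to\C$ and $y_1,\ldots,y_m:\mathbb D\to\C^r$ be holomorphic, real on $\mathbb D\cap \R$, and bounded by $q^{\kappa N}$. Let $b_2,\ldots,b_r\in\R^r$ be unit vectors. Then there are multilinear forms $c_0,\ldots,c_{N-1}$ on $(\C^r)^m$ with integer coefficients, not all zero, such that $P(s)=\sum_k\beta_k(s)c_k$ satisfies
\[
|P(s)(u_1,\ldots,u_m)|<q^{-\kappa mN}
\]
whenever $s\in\mathbb D'$ and
\begin{equation}\label{coords}
u_i=a_{i1}y_i(s)+\sum_{k=2}^ra_{ik}b_k\ ,\qquad|a_{i1}|\le q^{\kappa N}T^{r-1-\eta}\ ,\qquad|a_{ik}|\le q^{\kappa N}T^{-1-\eta}\quad(k\ge2)\ .
\end{equation}
\end{prop}

\begin{proof}
For a word $\iota\in\{1,\ldots,r\}^m$, let $P_\iota(s)$ be the value of $P(s)$ when its $i$th argument is $y_i(s)$ if $\iota_i=1$, and $b_{\iota_i}$ otherwise. It is a linear combination, with the $U=RN$ unknown integers as coefficients, of functions bounded by $q^{2\kappa mN}$.

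Call $\iota$ \emph{heavy} if the letter $1$ occurs at least $(1+\eta/2)m/r$ times. By Hoeffding's inequality \cite{Ho}, the number $L$ of heavy words is at most $Re^{-\eta^2m/2r^2}$. Put $W=rm\log T$ and $\delta=\eta/4r$. Then
\[20\kappa rmN\log q\le W\le40\kappa rmN\eta^{-1}\log q\ ,\]
so the first inequality in \eqref{params} gives $\delta U\ge36LW$. By Lemma \ref{lem:box} we may choose the integers, of size at most $T^{\eta m/4}$, so that $|P_\iota|\le T^{-rm}$ on $\mathbb D'$ for all heavy $\iota$.

Now expand $P(s)(u_1,\ldots,u_m)=\sum_\iota P_\iota(s)\prod_ia_{i\iota_i}$. If the letter $1$ occurs $l$ times in $\iota$, then
\[\prod_i|a_{i\iota_i}|\le q^{\kappa mN}\,T^{\,rl-m-\eta m}\ .\]
A heavy word therefore contributes at most $q^{\kappa mN}T^{-m}$. For any other word $rl-m-\eta m<-\eta m/2$, and it contributes at most $RNq^{3\kappa mN}T^{-\eta m/4}$. Since $R^2N<q^{\kappa mN}$, the sum is less than $q^{4\kappa mN}T^{-\eta m/4}$. This is at most $q^{-\kappa mN}$ by the choice of $N$.
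\end{proof}

\subsection{Counting translates}
In the next lemma $x+\alpha$ may be read either in $\R$ or modulo $1$.

\begin{lem}\label{lem:count}
Let $E$, $\mathcal X$, $\mathcal A$ be subsets of $\frac1q\Z$ contained in a fixed bounded interval, with $|\mathcal X|\gg q$. Suppose that for every $x\in\mathcal X$ and $\theta\in E$ there is exactly one $\alpha\in\mathcal A$ with $x+\alpha=\theta$. Suppose also that for every separated $(\alpha_i)\in\mathcal A^m$, at most $R$ elements $x\in\mathcal X$ satisfy $x+\alpha_i\in E$ for all $i$. Then $|E|\ll q^{1-1/m}$.
\end{lem}

\begin{proof}
There are $|\mathcal X||E|^m$ tuples $(x,\alpha_1,\ldots,\alpha_m)$ with all $x+\alpha_i\in E$. Of these, at most $\kappa_0m^2|\mathcal X||E|^{m-1}$ are not separated, and at most $r^m|\mathcal A|^m$ are separated. Hence either $|E|\le2\kappa_0m^2\ll q^{1/2}$, or $|E|\le r|\mathcal A|(2/|\mathcal X|)^{1/m}$.
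\end{proof}

\section{Lower bounds for Mellin periods}\label{sect:proof}

We prove Theorem \ref{thm:Mellin}.

\subsection{Rational solutions near $y$}
For each $S$ in \S\ref{sect:normal}, choose an $e\times e$ minor $g_S$ of the matrix $(F_1y,\ldots,F_ey)$ which is not identically zero. Form the finite set consisting of the zeros of the $g_S$ in $[0,1]$, the real poles of the matrices $A^{\pm1}$, $B^{\pm1}$, $F_k$, and the exceptions in (M3). Discard the $O(1)$ parameters $\theta\in\frac1q\Z\cap[0,1)$ which lie within $1/q$ of this set modulo $\Z$. The others satisfy
\begin{equation}\label{lower}
|g_S(\theta)|\ge q^{-\kappa_0}\ ,\qquad\|F_k(\theta)\|\le q^{\kappa_0}\ ,\qquad q^{-\kappa_0}\le\|y(\theta)\|\le\kappa_0\ .
\end{equation}
Let $E$ be the set of those which are exceptional. For $\theta\in E$, Lemma \ref{lem:transfer} gives a non-zero integer vector $u=ty(\theta)+v$. Extend it to a solution by putting
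\[
u_\theta(\theta+j)=A_j(\theta)u=t\,y(\theta+j)+A_j(\theta)v\ .
\]

This solution is generic. Indeed $\|u\|\ge1$ forces $|t|\gg1$, so $u/t=y(\theta)+O(1/T)$. By \eqref{lower}, the minors $g_S(\theta)$ remain non-zero when $y(\theta)$ is replaced by $u/t$. By \eqref{Fk}, independence at $\theta$ implies independence at every $\theta+j$.

\subsection{Vanishing}
Choose a unit vector $\ell\in\R^r$ such that
\[
|\ell\cdot y(p)|\ge\frac{\|y(p)\|}{\kappa_0qN}\qquad\hbox{for all }p\in\tfrac1q\Z\cap[0,5N]\ .
\]
This is possible because each $p$ excludes a proportion $O(1/\kappa_0qN)$ of the unit sphere. Let $b_2,\ldots,b_r$ be an orthonormal basis of $\ell^\perp$. For $\theta\in E$ and $1\le j\le4N$, inequalities \eqref{growth} and \eqref{lower} give
\[
\|A_j(\theta)v\|\le q^{4\kappa_0N}T^{-1-\eta}\qquad\hbox{and}\qquad\|y(\theta+j)\|\ge q^{-5\kappa_0N}\ .
\]
The coefficient of $y(\theta+j)$ in a vector $v'$, relative to the basis $y(\theta+j),b_2,\ldots,b_r$, is $\ell\cdot v'/\ell\cdot y(\theta+j)$. It follows that the coordinates of $u_\theta(\theta+j)$ in this basis satisfy the bounds \eqref{coords} when $\kappa$ is large.

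Let $\mathcal X=\mathcal A=\frac1q\Z\cap[0,1)$, and let $(\alpha_i)\in\mathcal A^m$ be separated. Apply Proposition \ref{prop:aux} to
\[
\mathbb D=\{|s-3N|\le3N\}\ ,\qquad\beta_k(s)=\binom sk\ ,\qquad y_i(s)=y(s+\alpha_i)\ .
\]
The hypotheses hold by (M1), and because $|\beta_k|\le2^{7N}$ on $\mathbb D$. We obtain a non-zero form $P(s)$ whose coefficients are polynomials of degree less than $N$.

Suppose that $x\in\mathcal X$ is such that $\theta_i=x+\alpha_i \bmod 1$ lies in $E$ for all $i$. For $p\in x+\Z_{\ge0}$ put $\mathbf u(p)=(u_{\theta_i}(p+\alpha_i))_i$. Let $2N\le p<4N$. The denominators of the $\beta_k(p)$ divide $q^{2N}$. By (M3), the rational number $P(p)(\mathbf u(p))$ therefore has a denominator at most $q^{2N+4\kappa_0mN}\le q^{\kappa mN}$. Its absolute value is less than $q^{-\kappa mN}$, so
\begin{equation}\label{vanish}
P(p)(\mathbf u(p))=0\qquad\hbox{for all }p\in x+\Z\hbox{ with }2N\le p<4N\ .
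\end{equation}

\subsection{A zero estimate}
View $P$ as an element of $V_1\otimes\cdots\otimes V_m$, and let $W$ be the span of the $\Phi^kP$ for $k\ge0$. It is a non-zero submodule. If its rank is $\rho\le R$, then $P,\Phi P,\ldots,\Phi^{\rho-1}P$ is a basis. Multiply each $\Phi^kP$ by the denominators of the matrices $A(s+\alpha_i+l)$, for $i\le m$ and $l<k$. This gives polynomial forms $P_k$ of degree at most $N+\kappa mR$. Let $\Delta(s)$ be a non-zero $\rho\times\rho$ minor of their matrix of coefficients, so that
\[\deg\Delta\le R(N+\kappa mR)\ .\]

Let $x$ be as above, and let $p\in x+\Z$ with $2N\le p<4N-R$. We have $(\Phi^kP)(p)(\mathbf u(p))=P(p+k)(\mathbf u(p+k))$, so every $P_k(p)$ vanishes on $\mathbf u(p)$ by \eqref{vanish}. Suppose that $\Delta(p)\ne0$. By Cramer's rule, any $w\in W$ which is regular at $p$ is a combination of the $P_k$ with coefficients regular at $p$. Then $w(p)(\mathbf u(p))=0$, which contradicts Proposition \ref{prop:tensor}. Hence $\Delta(p)=0$.

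If there are $K$ such elements $x$, we conclude that
\begin{equation}\label{zeros}
K(2N-R)\le R(N+\kappa mR)\ .
\end{equation}
By \eqref{params} the right-hand side is at most $R(2N-R)$, so $K\le R$. Lemma \ref{lem:count} now gives $|E|\ll q^{1-1/m}$, which proves Theorem \ref{thm:Mellin}. \qed

\section{Lower bounds for values of $G$-functions}\label{sect:G}

\subsection{$G$-systems}
Let $M$ be an $r\times r$ matrix over $\Q(z)$, and let $Q\in\Z[z]$ be a common denominator of least degree. Define $M_j$ by $u^{(j)}/j!=M_ju$ for all solutions of $u'=Mu$. The system is a \emph{$G$-system} if there are positive integers $D_n\le\kappa_0^{n+1}$ such that $D_nQ^jM_j$ has entries in $\Z[z]$ for all $j\le n$. This is Galochkin's condition. It holds for systems of geometric origin, and for any system which has a solution whose coordinates are $G$-functions, linearly independent over $\C(z)$. It implies that all singularities are regular. See \cite{An1,DGS} for these facts.

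\subsection{Proof of Theorem \ref{thm:G}}
Let $\Lambda$ consist of $0$ and the poles of $M$. Since $y$ has no zero on $J$, compactness reduces us to the case $J=[z_0-\tau,z_0+\tau]$, with $0<\tau\le1$, where $M$ has no pole and the first coordinate of $y$ has no zero on the disc $|z-z_0|\le8\tau$. Let $E$ be the set of exceptional $\theta\in\frac1q\Z\cap J$. For $\theta\in E$, let $u_\theta(z)$ be the solution whose value at $\theta$ is the vector of Lemma \ref{lem:transfer}. On the disc we have
\[u_\theta(z)=ty(z)+O(T^{-1-\eta})\qquad\hbox{and}\qquad 1\ll|t|\le T^{r-1-\eta}\ .\]
So \eqref{coords} holds there, if $b_2,\ldots,b_r$ are standard basis vectors.

The analytic continuations of $y$ span the space of solutions. Otherwise their annihilator would be a non-zero flat subbundle, which is algebraic because the singularities are regular, and this would give a relation over $\C(z)$ among the coordinates of $y$. So finitely many fixed loops carry $y$ to a basis. They do the same for $u_\theta/t=y+O(1/T)$. Hence $u_\theta$ is non-zero on every non-zero space of linear forms which is stable under monodromy.

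Put $\mathcal X=\frac1q\Z\cap[0,\tau]$ and $\mathcal A=\frac1q\Z\cap[z_0-2\tau,z_0+\tau]$. Let $(\alpha_i)\in\mathcal A^m$ be separated. Apply Proposition \ref{prop:aux} to $\mathbb D=\{|z|\le6\tau\}$, $\beta_k=z^k$ and $y_i(z)=y(z+\alpha_i)$. Suppose that $x\in\mathcal X$ and that every $\theta_i=x+\alpha_i$ lies in $E$. Put $\mathbf u(z)=(u_{\theta_i}(z+\alpha_i))_i$. By Cauchy's inequality, the first $2N$ Taylor coefficients of $P(z)(\mathbf u(z))$ at $x$ are at most $\tau^{-2N}q^{-\kappa mN}$. They are rational. Since $Q^jM_j$ has degree $O(j)$, Galochkin's condition shows that they have a denominator at most $q^{\kappa_0mN}$. For large $\kappa$, therefore, $P(z)(\mathbf u(z))$ vanishes to order at least $2N$ at $x$.

Let $\nabla$ be the connection on multilinear forms for which $(\nabla w)(\mathbf u)=(w(\mathbf u))'$ for all tuples of solutions $\mathbf u$. Let $W$ be the span of the $\nabla^kP$, of rank $\rho\le R$. The forms $P_k=\prod_iQ(z+\alpha_i)^k\,\nabla^kP$, for $k<\rho$, are a polynomial basis of $W$, of degree at most $N+\kappa mR$. Let $\Delta$ be a non-zero maximal minor as before.

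The finite singularities of the $m$ translated systems are disjoint, and the loops around them generate the fundamental group of their complement in $\C$. So the monodromy group of the tensor product contains the product of the $m$ monodromy groups. It preserves the fibre of $W$ at $x$. By Lemma \ref{lem:contract} there is $w\in W$, regular at $x$, with $w(x)(\mathbf u(x))\ne0$. By Cramer's rule $\Delta w$ is a combination of the $P_k$ with coefficients regular at $x$. Each $P_k(\mathbf u)$ vanishes to order at least $2N-R$ at $x$, and hence so does $\Delta$. This gives \eqref{zeros} again, and Lemma \ref{lem:count} completes the proof. \qed

\section{Comments and variants}\label{sect:comments}

\subsection{Many heights at once}
We prove Corollary \ref{cor:main}. Apply the relevant theorem with $\varepsilon/4$ in place of $\varepsilon$, at the heights $H_k=H_0^{(1+\varepsilon/2r)^k}$, where $H_0$ is the least one allowed by \eqref{range}. Suppose that $y(\theta)$ is not $(H_k,\varepsilon/4)$-exceptional and that $H_{k-1}<H=\max|n_i|\le H_k$. Then
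\[
|n\cdot y(\theta)|>H^{-(1+\varepsilon/2r)(r-1+\varepsilon/4)}\ge H^{-(r-1)-\varepsilon}\ .
\]
The range in (a) is covered by $O_\varepsilon(q^{c/\log\log q})$ values of $k$. Summing \eqref{count} over them proves (a) for small $c$. The parameters for which (b) fails are finite in number, so they are all exceptional at one sufficiently large height. Their number is therefore bounded by \eqref{count}. \qed

\subsection{The hypotheses and the exceptional set}
Some non-degeneracy condition is needed. For any real $\xi$, the constant vector $(1,\xi)$ satisfies (M1)--(M3), and the conclusion of Theorem \ref{thm:Mellin} would say that $\xi$ has irrationality exponent $2$. The exceptional set can be as large as a power of $q$: in Theorem \ref{thm:G}, take $y=(1,\sqrt z)$ and let $q$ be a square.

To bound the irrationality exponent at a single $\theta$, one would have to use approximations which occur at different heights for different parameters. The expansion in Proposition \ref{prop:aux} requires a common height, and we do not know how to avoid this.

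\section{Main examples}\label{sect:examples}

\subsection{Hurwitz zeta values}

\begin{cor}
Let $k\ge2$, $d\ge1$ and $r=\binom{d+k-1}{d}$. There is $C=C(k,d)$ such that, under \eqref{range}, the following holds for all $\theta\in\frac1q\Z\cap[1,2)$ with at most \eqref{count} exceptions. Every non-zero integer polynomial $F$ of degree at most $d$, with coefficients bounded by $H$, satisfies
\[
\big|F\big(\zeta(2,\theta),\zeta(3,\theta),\ldots,\zeta(k,\theta)\big)\big|>H^{-(r-1)-\varepsilon}\ .
\]
\end{cor}

\begin{proof}
Let $y$ be the vector of monomials of degree at most $d$ in the functions $\zeta(j,s+1)$. These are bounded on $\mathrm{Re}(s)\ge0$. The module $V_A$ consists of the polynomials of degree at most $d$ in $X_2,\ldots,X_k$, with $\Phi X_j=X_j-(s+1)^{-j}$. So $A(\infty)$ is the identity, which gives (M2), and (M3) follows from Lemma \ref{lem:lcm}.

All composition factors of $V_A$ are trivial. To prove normality it is enough to show that the only $\Phi$-invariant polynomials are the constants, for then $e=1$ and $F_1y=1$. The operators $\partial/\partial X_j$ commute with $\Phi$. A non-constant invariant would therefore give one of the form $g(s)+\sum c_jX_j$, where the $c_j$ are constants, not all zero. Then $g(s+1)-g(s)=\sum c_j(s+1)^{-j}$. This is impossible, since the coefficients of the poles of a given order in $g(s+1)-g(s)$ sum to zero over $\Z$. Now apply Theorem \ref{thm:Mellin}.
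\end{proof}

\subsection{The integral on $\mathcal M_{0,5}$}
The integral \eqref{Beukers} is holomorphic and bounded on $\mathrm{Re}(s)\ge0$. It satisfies Ap\'ery's recurrence
\[
(s+1)^2I(s+1)+(11s^2+11s+3)I(s)-s^2I(s-1)=0
\]
at the positive integers, and hence identically, by Carlson's theorem. This recurrence comes from a Picard--Fuchs operator. By Proposition \ref{prop:Gop}, the vector $y=(1,I(s),I(s+1))$ is a Mellin system. Its module is $E_1\oplus S$, where $S=V_B$ has rank two and the eigenvalues of $B(\infty)$ are $\lambda_\pm=\frac12(-11\pm5\sqrt5)$.

We claim that $S$ is simple. A submodule of rank one would be regular at infinity and unramified outside $\Z$. The orders of its $1\times1$ matrix would then sum to zero on every class, so it would be some $E_\lambda$. This gives a non-zero rational row $F$ with $F(s+1)B(s)=\lambda F(s)$. Leading terms at infinity show that $\lambda=\lambda_\pm$. We may take $F$ over $\Q(\sqrt5)$, and after conjugation we may suppose that $\lambda=\lambda_-$, so $|\lambda|>1$. For large integers $n$, the product of $F(n)$ with the column $(I(n),I(n+1))$ is a constant multiple of $\lambda^n$. It has polynomial growth, so it is zero. Thus $I(n+1)/I(n)\in\Q(\sqrt5)$, and by the recurrence the same holds for $I(1)/I(0)=5/\zeta(2)-3$. This contradicts the transcendence of $\pi$.

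If $S\otimes E_\lambda\cong S$, then determinants give $\lambda^2=1$, and leading terms at infinity exclude $\lambda=-1$ because $\lambda_+\ne-\lambda_-$. Hence $e=1$ for both simple submodules, and the system is normal. Theorem \ref{thm:Mellin}, with $r=3$, gives the inequality stated in the introduction.

\appendix
\section{Denominators of contiguity matrices}

\begin{lem}\label{lem:lcm}
Let $q\ge2$ and $t\in\frac1q\Z$ with $|t|\le c$. If $t,t+1,\ldots,t+n-1$ are non-zero, the least common multiple $\mathcal D$ of their numerators is at most $q^{\kappa n}$, where $\kappa$ depends only on $c$.
\end{lem}

\begin{proof}
Write $t=a/b$ in lowest terms. For a prime $p\nmid b$, the power $p^k$ divides at least $\lfloor n/p^k\rfloor$ of the numbers $a+lb$, and at least one of them if $p^k\mid\mathcal D$. Primes dividing $b$ do not divide $\mathcal D$. It follows that $n!\,\mathcal D$ divides $\mathrm{lcm}(1,\ldots,n)\,b^n\prod_{l<n}(a+lb)$. The last product is at most $b^n\,n!\,2^{n+\lceil c\rceil}$ in absolute value, and $\mathrm{lcm}(1,\ldots,n)\le3^n$.
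\end{proof}

A \emph{$G$-operator} is a differential operator whose companion system is a $G$-system. We use the following theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{An2}. Such an operator is Fuchsian with rational exponents. At $0$ it has a fundamental matrix $U(z)z^{\Theta}$, where $\Theta$ is a constant algebraic matrix with rational eigenvalues, and the entries of $U$ are $G$-functions up to an integer power of $z$. The same holds for the entries of $U^{-1}$, since $\det U$ is an algebraic function.

\begin{prop}\label{prop:Gop}
Let $L=\sum_{k=0}^\rho z^kp_k(z\frac d{dz})$ be a $G$-operator over $\Q$, with $p_0p_\rho\ne0$. Then the companion matrix of the recurrence
\begin{equation}\label{rec}
\sum_{k=0}^\rho p_k(s-k)\,I(s-k)=0
\end{equation}
satisfies \textup{(M2)} and \textup{(M3)}. These two conditions together pass to direct sums, tensor products and subquotients over $\Q(s)$.
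\end{prop}

\begin{proof}
Regularity of $L$ at $0$ and $\infty$ means that $\deg p_0=\deg p_\rho\ge\deg p_k$ for all $k$. This gives (M2). If this degree is zero then (M3) is clear, so suppose that it is positive.

Let $t\in\frac1q\Z$ be bounded, and not congruent modulo $\Z$ to an exponent of $L$ at $0$. There is a unique series $g=\sum_ng_n(t)z^{t+n}$ with $Lg=z^t$, and its coefficients are rational. Write this equation as a system $zY'=M(z)Y+z^th(z)$, with $h$ rational, and put $U^{-1}h=\sum_bh_bz^b$. Then $g$ is the first coordinate of
\[
Y=U(z)\sum_b(t+b-\Theta)^{-1}h_b\,z^{t+b}\ .
\]
The first $n$ coefficients of $U$ and of $U^{-1}h$ have a common denominator $e^{O(n)}$. Apply Lemma \ref{lem:lcm} to $t-\mu$ for each eigenvalue $\mu$ of $\Theta$. It shows that $g_n(t)$ has a denominator $q^{O(n+1)}$.

If $I$ solves \eqref{rec} on $\theta+\Z_{\ge0}$, then $L(\sum_{n\ge0}I(\theta+n)z^{\theta+n})=\sum_{k<\rho}c_kz^{\theta+k}$. Here the $c_k$ are linear in the $\rho$ initial values, with coefficients which are polynomials in $\theta$. So $I(\theta+n)=\sum_kc_kg_{n-k}(\theta+k)$, which proves (M3).

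The last assertion is clear for sums and tensor products. For a subquotient with matrix $A'$, one has $A'_j(s)=X(s+j)A_j(s)X'(s)$ for fixed rational matrices $X,X'$ over $\Q$.
\end{proof}

Finally let $I(s)=\int_\sigma f^s\omega$ be a real algebraic Mellin integral over $\Q$, as in \cite[\S2]{Br}, with $f\ge 0$ on $\sigma$. After replacing $s$ by $s+1$ it satisfies (M1). The image of $\omega|_\sigma$ under $z=1/f$ is a measure whose density, away from finitely many algebraic points, is a relative period of the fibres. That density satisfies an equation of geometric origin, and so is annihilated by a $G$-operator \cite{An1}. After multiplication on the left by a polynomial, the operator annihilates the measure itself, and the Mellin transform gives \eqref{rec}. Thus finitely many such integrals generate, under shifts, a module satisfying (M2) and (M3). Any basis chosen from among the $I(s+k)$, $k\ge0$, is a Mellin system.

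\begin{thebibliography}{BBU}

\bibitem[An1]{An1} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[An2]{An2} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique I, \emph{Ann. of Math.} 151 (2000), 705--740.

\bibitem[Ap]{Ap} R.~Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$, \emph{Ast\'erisque} 61 (1979), 11--13.

\bibitem[BBU]{BBU} G.~Baldi, G.~Binyamini and D.~Urbanik, Algebraic Hodge generic points are dense, arXiv:2606.08882.

\bibitem[Be]{Be} F.~Beukers, A note on the irrationality of $\zeta(2)$ and $\zeta(3)$, \emph{Bull. London Math. Soc.} 11 (1979), 268--272.

\bibitem[Br]{Br} F.~Brown, Mellin transforms, transfinite diameter and rational approximations of integrals, arXiv:2604.20741.

\bibitem[CDT]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$, arXiv:2408.15403.

\bibitem[CC]{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions, Lecture Notes in Math. 1135, Springer, 1985, 9--51.

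\bibitem[Ch]{Ch} G.~V.~Chudnovsky, Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent, arXiv:2611.30820.

\bibitem[DM]{DM} P.~Deligne and J.~S.~Milne, Tannakian categories, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[DGS]{DGS} B.~Dwork, G.~Gerotto and F.~Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton, 1994.

\bibitem[FW]{FW} G.~Faltings and G.~W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994), 109--138.

\bibitem[Fa]{Fa} Fauzan, $\zeta(5)$ is irrational, preprint, September 2026.

\bibitem[Ho]{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[KM]{KM} D.~Kleinbock and G.~Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.

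\bibitem[KST]{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem[NG]{NG} D.~Niedbala Giraudin, A new upper bound for the irrationality exponent of $\zeta(2)$, arXiv:2610.02912.

\bibitem[O1]{O1} OpenAI, The irrationality exponent of $\pi$ is $2$, preprint, September 2026.

\bibitem[O2]{O2} OpenAI, Monodromy and algebraic relations among periods, preprint, December 2026.

\bibitem[PS]{PS} M.~van der Put and M.~Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[Ro]{Ro} K.~F.~Roth, Rational approximations to algebraic numbers, \emph{Mathematika} 2 (1955), 1--20.

\bibitem[Sh]{Sh} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.

\bibitem[Wa]{Wa} M.~Waldschmidt, Transcendance et exponentielles en plusieurs variables, \emph{Invent. Math.} 63 (1981), 97--127.

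\bibitem[Xi]{Xi} L.~Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

\bibitem[Zu]{Zu} W.~Zudilin, A determinantal approach to irrationality, \emph{Constr. Approx.} 45 (2017), 301--310.

\end{thebibliography}

\end{document}
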